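# Continuity of projective clone homomorphisms: a counterexample and an algebraic criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky, Pinsker and Pongrácz asked whether a closed clone with a homomorphism to the clone of projections must have a continuous one. We show that the answer is no, even for the polymorphism clone of an ω-categorical model-complete core in a finite signature. We also show that continuity is nevertheless an algebraic property. For every ω-categorical structure, the continuous projective homomorphisms are exactly the isolated points of the Stone space of all projective homomorphisms. Hence the abstract polymorphism clone determines whether the structure primitively positively interprets all finite structures. We deduce automatic continuity for all ω-stable ω-categorical structures, and we show that for ω-categorical structures the original question is independent of ZF+DC.

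## 1. Introduction

A homomorphism from a clone to the clone of projections on $\{0,1\}$ is called *projective*. One exists exactly when the clone satisfies no non-trivial finite system of identities. Bodirsky and Pinsker [5] proved that a countable ω-categorical structure $\mathbb A$ primitively positively (pp-) interprets all finite structures if and only if $\operatorname{Pol}(\mathbb A)$ has a projective homomorphism that is *continuous* for pointwise convergence. This is a basic hardness criterion in infinite-domain constraint satisfaction. It led to the following question, posed in 2014.

**Question** (Bodirsky–Pinsker–Pongrácz [6, Question 1.3]). *Does every closed function clone with a projective homomorphism have a continuous one?*

The question reappears in [1, Section 6.1] and [16, Question 7.2]. Karl and Pinsker [12] record it as open for ω-categorical structures in November 2026.

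### Previous results

* The paper [6] gives positive answers for locally finite idempotent clones, and for clones of canonical functions over a homogeneous structure in a finite relational language. It gives a counterexample that is not closed.
* The same paper constructs a closed oligomorphic clone with a discontinuous projective homomorphism, and [8] does this in a finite signature. These clones also have continuous projective homomorphisms.
* Barto and Pinsker [1] characterised pp-interpretability of all finite structures algebraically for model-complete cores when *parameters are allowed*.
* The analogous question for minion homomorphisms, which need not preserve composition, has a negative answer [4].
* The strongest positive result is due to Karl and Pinsker [12]. If $\mathbb A$ is a first-order reduct of a homogeneous Ramsey structure in a finite relational language, then every projective homomorphism of $\operatorname{Pol}(\mathbb A)$ is continuous.

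### New results

An ω-categorical structure is a *model-complete core* if its automorphisms are dense in its endomorphisms.

**Theorem A.** *There is a countable ω-categorical model-complete core $\mathbb A$ in a finite relational signature such that $\operatorname{Pol}(\mathbb A)$ has a projective homomorphism but no continuous one. Moreover, $\mathbb A$ has an ω-categorical homogeneous Ramsey expansion, and it has $2^{o(2^n)}$ orbits on $n$-tuples.*

So the absence of non-trivial identities does not characterise pp-interpretability of all finite structures. The next theorem gives an algebraic condition that does.

For a clone $\mathcal D$, let $X(\mathcal D)$ be the set of its projective homomorphisms. Give it the topology of pointwise convergence, with the clone of projections discrete. This space depends only on the abstract clone.

**Theorem B.** *Let $\mathbb A$ be countable and ω-categorical, and let $\mathcal D=\operatorname{Pol}(\mathbb A)$. For $\xi\in X(\mathcal D)$ the following are equivalent:*

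1. *$\xi$ is continuous;*
2. *$\xi$ is an isolated point of $X(\mathcal D)$;*
3. *$\xi$ is Borel.*

*Furthermore, either $X(\mathcal D)$ is finite and all its members are continuous, or it has cardinality $2^{2^{\aleph_0}}$ and has a discontinuous member.*

Consequently, *$\mathbb A$ pp-interprets all finite structures if and only if some binary polymorphism is sent to the first projection by exactly one projective homomorphism.* This property is therefore invariant under abstract clone isomorphisms, although the abstract clone does not in general determine the topological clone [3].

**Theorem C.** *Let $\mathbb A$ be countable and ω-categorical. Then $\operatorname{Pol}(\mathbb A)$ has only finitely many projective homomorphisms, all continuous, in each of these cases:*

1. *$\mathbb A$ is ω-stable;*
2. *$\mathbb A$ is a first-order reduct of a homogeneous structure in a finite relational language, and also of a possibly different ω-categorical homogeneous Ramsey structure.*

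Case 2 contains the theorem of [12], and Theorem A shows that its finite-language hypothesis cannot be dropped. Case 1 includes infinite vector spaces over finite fields, which are not reducts of any homogeneous structure in a finite relational language [15].

**Theorem D** (ZF+DC). *If every set of reals has the Baire property, then every projective homomorphism of the polymorphism clone of a countable ω-categorical structure is continuous.*

The hypothesis is consistent with ZF+DC if ZF is consistent [18]. With Theorem A, this shows that the Question for ω-categorical structures is independent of ZF+DC. The possibility of choiceless models with automatic continuity was raised in [6, Section 2].

### Method and credits

The starting point is Ye's duality between categorical theories and profinite monoids [19]. There, a structure with infinitely many finite sorts is governed by its profinite endomorphism monoid, and the natural maps between such monoids need not preserve the unit. We use the same idea in all arities. We first solve the problem for a sortwise finite structure (Section 3). We then transfer the solution along a map that respects composition but not projections (Section 4).

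Theorem B uses the other theme of [19]: under categoricity, the ultraproduct structure on models can be read in the endomorphisms of a single model (Section 5). No theorem of [19] is needed in the proofs.

Colouring tuples of growing length goes back to Cherlin and Hrushovski, and Evans and Hewitt [7] used it to encode profinite groups. The reduction to a finite signature adapts an encoding of Hrushovski (see [9, Section 7.4] and [3, 8]). Ultrafilter limits of projective homomorphisms appear in [6]. Lemma 5.1(b) is related to the cognacy lemma of [12]. Proposition 6.1 is a Glimm–Effros type argument in the spirit of [11].

## 2. Preliminaries

Signatures are countable and relational, and clones have no nullary operations. We write $\mathcal D^{(k)}$ for the $k$-ary part of $\mathcal D$, $\mathrm{pr}^k_i$ for the projections, and $x,y$ for the two binary projections.

We regard a projective homomorphism as a map that assigns to each $k$-ary $f$ an index $\xi(f)\in[k]=\{1,\dots,k\}$, subject to
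$$\xi(\mathrm{pr}^k_i)=i,\qquad \xi(f(g_1,\dots,g_k))=\xi(g_{\xi(f)}).\tag{1}$$
In particular, composing $f$ with unary operations, on the outside or in its arguments, does not change $\xi(f)$.

The space $X(\mathcal D)$ is closed in a product of finite sets, so it is a Stone space. For binary $f,g$ put
$$\langle f\rangle=\{\xi\in X(\mathcal D):\xi(f)=1\},\qquad f\wedge g=f(g,y).$$
The operation $\wedge$ is associative with unit $x$. We have $\langle f\wedge g\rangle=\langle f\rangle\cap\langle g\rangle$, and $\langle f(y,x)\rangle$ is the complement of $\langle f\rangle$. For $f$ of any arity, $\xi(f)=i$ holds exactly when $\xi\in\langle f(y,\dots,y,x,y,\dots,y)\rangle$, with $x$ in position $i$.

It follows that the sets $\langle f\rangle$ are precisely the clopen subsets of $X(\mathcal D)$. It also follows that $\xi$ is determined by its restriction to $\mathcal D^{(2)}$, and is continuous if that restriction is.

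The next two facts are standard (see [5, 6]). Their proofs work in ZF+DC.

**Lemma 2.1.** *Let $H$ be an oligomorphic permutation group on a countable set $A$, and let $Z$ be countable. Every sequence in $A^Z$ has a subsequence $(h_n)$ such that $(\gamma_nh_n)$ converges pointwise for suitable $\gamma_n\in H$.*

*Proof.* Write $Z$ as an increasing union of finite sets $Z_n$. There are finitely many $H$-orbits on $A^{Z_n}$. By diagonalisation, pass to a subsequence in which the orbit of $h_m|Z_n$ is constant for $m\ge n$. Choose the $\gamma_n$ recursively so that $\gamma_{n+1}h_{n+1}$ and $\gamma_nh_n$ agree on $Z_n$. ∎

For polymorphisms $f,g$ of $\mathbb A$ of the same arity, write $f\sim g$ if on each finite set $g$ agrees with $\alpha f$ for some $\alpha\in\operatorname{Aut}(\mathbb A)$.

**Lemma 2.2.** *If $\mathbb A$ is ω-categorical and $f\sim g$, then $\xi(f)=\xi(g)$ for every projective homomorphism $\xi$ of $\operatorname{Pol}(\mathbb A)$.*

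*Proof.* Choose automorphisms $\alpha_n$ with $\alpha_nf\to g$. Apply Lemma 2.1 to the pairs $(\alpha_n,\mathrm{id})$. Along a subsequence, $\gamma_n\alpha_n\to e_1$ and $\gamma_n\to e_2$ for endomorphisms $e_1,e_2$. Then $e_1f=e_2g$. ∎

## 3. A profinite counterexample

Let $(S_s)$ be a countable family of non-empty finite sets, called *sorts*. A $k$-ary operation on this family is a family $f=(f_s)$ of maps $f_s:S_s^k\to S_s$. By a *profinite clone* we mean a clone $\mathcal C$ of such operations in which each $\mathcal C^{(k)}$ is closed in the product topology.

**Proposition 3.1.** *There is a profinite clone $\mathcal C$ with four-element sorts such that $\mathcal C^{(1)}$ is a group and $\mathcal C$ has a projective homomorphism but no continuous one.*

*Proof.* Let $V=\mathbb F_2^{\mathbb N}$. Let $\Phi$ be the countable set of non-zero linear forms on $V$ that depend on finitely many coordinates. For each $\varphi\in\Phi$ take a sort $S_\varphi=\mathbb F_2\times\{0,1\}$.

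A $k$-ary member of $\mathcal C$ is given by a triple $(\lambda,v,\iota)$, where

* $\lambda\in\mathbb F_2^k$ satisfies $\sum_j\lambda_j=1$;
* $v\in V$;
* $\iota=(\iota_\varphi)_{\varphi\in\Phi}$ is any family of maps $\iota_\varphi:\mathbb F_2^k\to[k]$.

It acts on $S_\varphi$ by
$$\big((a_1,c_1),\dots,(a_k,c_k)\big)\longmapsto\big(\lambda\cdot a+\varphi(v),\ c_{\iota_\varphi(a)}\big),\qquad a=(a_1,\dots,a_k).$$
The operation determines the triple. The triples form a compact space and the operation depends continuously on the triple, so $\mathcal C^{(k)}$ is closed.

The projection $\mathrm{pr}^k_i$ is given by the $i$-th unit vector, $v=0$, and $\iota_\varphi\equiv i$. If $f=(\lambda,v,\iota)$ and $g_j=(\lambda^j,v^j,\iota^j)$, then $f(g_1,\dots,g_k)$ is given by $\big(\sum_j\lambda_j\lambda^j,\ v+\sum_j\lambda_jv^j,\ \iota'\big)$, where
$$\iota'_\varphi(a)=\iota^{\,j}_\varphi(a)\quad\text{for}\quad j=\iota_\varphi\big(\lambda^1\cdot a+\varphi(v^1),\dots,\lambda^k\cdot a+\varphi(v^k)\big).\tag{2}$$
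So $\mathcal C$ is a profinite clone. Its unary members are the translations $\tau_v:(a,c)\mapsto(a+\varphi(v),c)$, which form a group.

**There is a projective homomorphism.** Put $\eta_\varphi(\lambda,v,\iota)=\iota_\varphi(0,\dots,0)$. This map has the right values on projections. By (2),
$$\eta_\varphi(f(g_1,\dots,g_k))=\eta_\varphi(g_{\eta_\varphi(f)})\quad\text{whenever }\varphi(v^1)=\dots=\varphi(v^k)=0.$$
Any $k$ vectors of $V$ are annihilated by a non-zero form in the first $k+1$ coordinates. Hence some ultrafilter $\mathcal U$ on $\Phi$ contains $\{\varphi:\varphi(v)=0\}$ for every $v\in V$. The map $f\mapsto\lim_{\mathcal U}\eta_\varphi(f)$ satisfies (1).

**There is no continuous one.** Suppose $\eta$ is a continuous projective homomorphism. By compactness there are distinct $\varphi_1,\dots,\varphi_n$, with $n\geq1$, such that for binary $f$ the value $\eta(f)$ depends only on the action of $f$ on $S_{\varphi_1},\dots,S_{\varphi_n}$. We use four operations, all with $v=0$:

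* $b$ is binary, with $\lambda=(1,0)$ and all $\iota_\varphi\equiv2$.
* $m$ is ternary, with $\lambda=(1,1,1)$ and all $\iota_\varphi\equiv3$.
* $d$ is $(n+1)$-ary, with $\lambda=(0,\dots,0,1)$, with $\iota_{\varphi_j}\equiv j$ for $j\le n$, and with $\iota_\varphi\equiv1$ for all other $\varphi$.
* $t$ is binary, with $\lambda=(1,0)$. For every $\varphi$, the value $\iota_\varphi(a_1,a_2)$ is $1$ if $a_1=a_2$ and $2$ otherwise.

We have $m(x,y,y)=b=m(y,x,y)$. If $\eta(b)=1$, these identities force both $\eta(m)=1$ and $\eta(m)=2$. So $\eta(b)=2$. Since $d(y,\dots,y,x)=b$, the index $i=\eta(d)$ is at most $n$.

Choose $v$ with $\varphi_i(v)=1$, and put $t'=t(y,x)$ and $t''=t(x,\tau_vy)$. Then
$$\eta(t')=3-\eta(t)\ne\eta(t)=\eta(t'').$$
On $S_{\varphi_i}$, the outputs of $t'$ and $t''$ have the same second coordinate: it is $c_2$ if $a_1=a_2$, and $c_1$ otherwise. Now consider
$$d(x,\dots,x,t',x,\dots,x)\qquad\text{and}\qquad d(x,\dots,x,t'',x,\dots,x),$$
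with $t'$ and $t''$ in position $i$. They agree on $S_{\varphi_i}$, because their first coordinate comes from the last argument $x$. On $S_{\varphi_j}$ with $j\ne i$ both equal $x$. So $\eta$ has the same value on them. By (1) these values are $\eta(t')$ and $\eta(t'')$, a contradiction. ∎

## 4. From profinite clones to ω-categorical structures

**Theorem 4.1.** *For every profinite clone $\mathcal C$ there are an ω-categorical structure $\mathbb A$ in a finite signature and a continuous surjective clone homomorphism $\Pi:\operatorname{Pol}(\mathbb A)\to\mathcal C$ such that:*

1. *$\eta\mapsto\eta\circ\Pi$ is a bijection from $X(\mathcal C)$ to $X(\operatorname{Pol}(\mathbb A))$;*
2. *$\eta$ is continuous if and only if $\eta\circ\Pi$ is;*
3. *if $\mathcal C^{(1)}$ is a group, then $\mathbb A$ is a model-complete core.*

*Proof.* Enumerate the sorts as $S_1,S_2,\dots$. Call a relation $\rho\subseteq S_{s_1}\times\dots\times S_{s_l}$ *invariant* if all members of $\mathcal C$ preserve it.

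An operation $g$ that preserves all invariant relations belongs to $\mathcal C$. Indeed, if $g$ is $k$-ary, the value tables of the members of $\mathcal C^{(k)}$ on the first $n$ sorts form an invariant relation. Applying $g$ to the tables of the $k$ projections shows that $g$ agrees with a member of $\mathcal C$ on these sorts. Since $\mathcal C^{(k)}$ is closed, $g\in\mathcal C$.

**Step 1: a Fraïssé class.** A *coloured structure* is a set $B$ equipped with:

* four *basic relations*: unary $\mathsf{First}$ and $\mathsf{Last}$, binary $\mathsf{Next}$, and $4$-ary $Q$;
* for each $s$, a map $c_s:B^{2^s}\to S_s\cup\{\bot\}$ that is invariant under permuting entries and equals $\bot$ on tuples with a repeated entry.

We encode $c_s$ by one relation for each element of $S_s$. A *colour condition* is a formula
$$(c_{s_1}(\bar x_1),\dots,c_{s_l}(\bar x_l))\in\rho,$$
where either $\rho$ is invariant, or $l=1$ and $\rho=\{\bot\}$. There are countably many colour conditions. By adding dummy variables, arrange that their arities are pairwise distinct. Write $R_n$ for the one of arity $n$, if there is one. For each such $n$, let $\theta_n(x_1,\dots,x_n)$ be the pp-formula
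$$\exists y_1\dots y_n\Big(\mathsf{First}(y_1)\wedge\mathsf{Last}(y_n)\wedge\bigwedge_{i<n}\mathsf{Next}(y_i,y_{i+1})\wedge\bigwedge_{i,j\le n}Q(y_i,y_j,x_i,x_j)\Big).$$
Let $\mathcal K$ be the class of finite coloured structures satisfying all the implications $\theta_n\to R_n$.

The class $\mathcal K$ is hereditary. It has finitely many members of each size up to isomorphism, since $c_s\equiv\bot$ on $B$ when $2^s>|B|$.

It is also closed under free amalgamation, in which no basic tuples are added and new tuples are coloured $\bot$. Indeed, in a solution $(\bar x,\bar y)$ of the conjunction in $\theta_n$, any two entries occur together in a $Q$-tuple. So the solution lies within one factor of the amalgam.

Let $\mathbb M$ be the Fraïssé limit of $\mathcal K$. It is homogeneous and ω-categorical. It embeds every countable coloured structure satisfying the implications $\theta_n\to R_n$.

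**Step 2: $\theta_n$ and $R_n$ are equivalent in $\mathbb M$.** Let $\bar a$ satisfy $R_n$, and let $B$ be the substructure on its entries. Add distinct new points $y_1,\dots,y_n$ and exactly the basic tuples listed in $\theta_n(\bar a)$. Colour all new tuples $\bot$. We claim that the result is in $\mathcal K$.

Let $(\bar x',\bar y')$ solve the conjunction in some $\theta_{n'}$. Every $Q$-tuple either lies in $B$ or has the form $(y_i,y_j,a_i,a_j)$. So the $y'_i$ are either all old or all new. If they are old, then the $x'_i$ are old too, and $R_{n'}(\bar x')$ holds because $B\in\mathcal K$. If they are new, the relations $\mathsf{First},\mathsf{Next},\mathsf{Last}$ force $n'=n$ and $\bar y'=\bar y$. Then $Q$ forces $\bar x'=\bar a$. This proves the claim.

The extension therefore embeds into $\mathbb M$ over $B$, so $\theta_n(\bar a)$ holds in $\mathbb M$.

**Step 3: the structure $\mathbb A$ and the map $\Pi$.** Let $\mathbb A$ have domain $M$, and as relations the four basic relations, their complements, and $\ne$. It is a first-order reduct of $\mathbb M$, hence ω-categorical. By Step 2, its polymorphisms preserve all colour conditions.

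In particular, a polymorphism $F$ preserves the condition $c_s(\bar x)=c_s(\bar x')\neq\bot$. Every element of $S_s$ occurs as a colour in $\mathbb M$. Hence $F$ induces an operation $\Pi(F)_s$ on $S_s$, with
$$c_s(F(\bar a_1,\dots,\bar a_k))=\Pi(F)_s(c_s(\bar a_1),\dots,c_s(\bar a_k))\quad\text{if no }c_s(\bar a_j)\text{ is }\bot.\tag{3}$$
The family $\Pi(F)$ preserves all invariant relations, so it lies in $\mathcal C$. By (3), $\Pi$ is a continuous clone homomorphism.

**Step 4: lifts.** For $f\in\mathcal C^{(k)}$, define a coloured structure $\mathbb M_f$ on $M^k$. Its basic relations are those of the direct power. A tuple with coordinate tuples $\bar a_1,\dots,\bar a_k$ has colour $\bot$ if some $c_s(\bar a_j)$ is $\bot$, and colour $f_s(c_s(\bar a_1),\dots,c_s(\bar a_k))$ otherwise.

If a tuple satisfies $\theta_n$ in $\mathbb M_f$, then each coordinate tuple satisfies $\theta_n$, and hence $R_n$, in $\mathbb M$. So the tuple satisfies $R_n$ in $\mathbb M_f$. Thus the set $L(f)$ of embeddings $\mathbb M_f\to\mathbb M$ is non-empty.

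Every $F\in L(f)$ is a polymorphism of $\mathbb A$ with $\Pi(F)=f$. So $\Pi$ is surjective. By homogeneity of $\mathbb M$,
$$F\sim F'\quad\text{for all }F,F'\in L(f).\tag{4}$$

**Step 5: proof of 1.** Let $\xi\in X(\operatorname{Pol}(\mathbb A))$. By (4) and Lemma 2.2, $\xi$ has a constant value $\eta(f)$ on $L(f)$.

Fix $P\in L(\mathrm{pr}^2_1)$. Both $P(x_1,P(x_2,x_3))$ and $P(x_1,P(x_3,x_2))$ lie in $L(\mathrm{pr}^3_1)$. If $\xi(P)=2$, their values under $\xi$ would be $3$ and $2$. Hence $\xi(P)=1$.

Let $F$ be any polymorphism of $\mathbb A$. Put $f=\Pi(F)$ and choose $F'\in L(f)$. We check that $H=P(F,F')$ lies in $L(f)$.

* $H$ is injective because $P$ and $F'$ are.
* A basic relation holds on $H(\bar p)$ exactly when it holds on both $F(\bar p)$ and $F'(\bar p)$. Since $F$ is a polymorphism and $F'$ is an embedding, this happens exactly when it holds on $\bar p$.
* If $\bar p$ has colour $\bot$ in $\mathbb M_f$, then so does $F'(\bar p)$, and hence so does $H(\bar p)$. Otherwise $F(\bar p)$ and $F'(\bar p)$ both have the colour of $\bar p$ by (3), and so does $H(\bar p)$.

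Therefore $\xi(F)=\xi(H)=\eta(f)$, that is, $\xi=\eta\circ\Pi$. Since $\Pi$ is a surjective clone homomorphism, $\eta$ is a projective homomorphism and is unique.

**Step 6: proof of 2.** If $\eta$ is continuous, so is $\eta\circ\Pi$. Conversely, suppose $\xi=\eta\circ\Pi$ is continuous. Let $f\in\mathcal C^{(k)}$ and $F\in L(f)$. Choose a finite $Z\subseteq M^k$ such that every polymorphism agreeing with $F$ on $Z$ has value $\xi(F)$.

Let $f'\in\mathcal C^{(k)}$ agree with $f$ on the finitely many sorts $S_s$ with $2^s\le|Z|$, and let $F'\in L(f')$. Then $\mathbb M_f$ and $\mathbb M_{f'}$ induce the same structure on $Z$. By homogeneity, $\alpha F'$ agrees with $F$ on $Z$ for some $\alpha\in\operatorname{Aut}(\mathbb M)$. So $\eta(f')=\xi(\alpha F')=\xi(F)=\eta(f)$. Thus $\eta$ is continuous.

**Step 7: proof of 3.** Let $F$ be an endomorphism of $\mathbb A$ and put $f=\Pi(F)$. The map $F$ is injective, preserves and reflects the basic relations, preserves the colour $\bot$, and satisfies (3). So $F\in L(f)$.

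Since $f$ is invertible, $\mathbb M_f$ arises from $\mathbb M$ by permuting colours, and so it is homogeneous. It embeds into $\mathbb M$, and any member of $L(f^{-1})$ embeds $\mathbb M$ into $\mathbb M_f$. The two structures thus have the same age, so there is an isomorphism $\beta:\mathbb M_f\to\mathbb M$. Then $\beta\in\operatorname{Aut}(\mathbb A)\cap L(f)$. By (4), $F$ lies in the closure of $\operatorname{Aut}(\mathbb A)$. ∎

**Proof of Theorem A.** Apply Theorem 4.1 to the clone of Proposition 3.1. This gives the first assertion.

By the Nešetřil–Rödl theorem [17], the linearly ordered members of a free amalgamation class form a Ramsey class. For $\mathcal K$, the Fraïssé limit of this class is an ω-categorical expansion of $\mathbb M$. Adding the relations of $\mathbb A$ to it gives the required expansion.

Counting quantifier-free types in $\mathbb M$ bounds the number of orbits on $n$-tuples by
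$$n^n\cdot2^{2n+n^2+n^4}\cdot5^{\sum_s\binom n{2^s}}.$$
Finally, $\sum_s\binom n{2^s}\le(\log_2n)\binom n{\lfloor n/2\rfloor}=o(2^n)$. ∎

## 5. Ultralimits of polymorphisms

From now on $\mathbb A$ is any countable ω-categorical structure. Put
$$\mathcal D=\operatorname{Pol}(\mathbb A),\qquad G=\operatorname{Aut}(\mathbb A),\qquad E=\mathcal D^{(2)},\qquad X=X(\mathcal D).$$

Exhaust $A$ by finite sets $\emptyset=A_0\subseteq A_1\subseteq\cdots$. For $f,g\in E$ let
$$\delta(f,g)=\inf\{2^{-n}: f|A_n^2\text{ and }g|A_n^2\text{ lie in the same }G\text{-orbit}\}.$$
This is a pseudometric, and $\delta(f,g)=0$ exactly when $f\sim g$. The quotient metric space $Y=E/{\sim}$ is compact by Lemma 2.1. The quotient map $q:E\to Y$ is continuous.

By Lemma 2.2, each $\xi\in X$ induces a function on $Y$. If $\xi$ is continuous, this function is locally constant, since $\xi(\alpha f)=\xi(f)$ for $\alpha\in G$. Compactness of $Y$ then gives an $n$ such that
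$$\text{for }f\in E,\text{ the value }\xi(f)\text{ depends only on the }G\text{-orbit of }f|A_n^2.\tag{5}$$

A family of polymorphisms need not have a limit in $\mathcal D$. Categoricity provides a substitute on which all projective homomorphisms are well defined. Write $\mathcal D^J$ for the clone whose $k$-ary members are the families $\mathbf f=(f_j)_{j\in J}$ in $\mathcal D^{(k)}$.

**Lemma 5.1.** *Let $\mathcal U$ be an ultrafilter on a set $J$. There is an arity-preserving map $\Lambda:\mathcal D^J\to\mathcal D$ such that the following hold for every $\zeta\in X$.*

* *(a) The map $\zeta\circ\Lambda$ is a projective homomorphism. It has the same value on families that agree almost everywhere.*
* *(b) If $f_j\to f\in\mathcal D$ pointwise along $\mathcal U$, then $\zeta(\Lambda\mathbf f)=\zeta(f)$. In particular, this applies to constant families.*
* *(c) If $\zeta$ is continuous and $\mathbf f$ is binary, then $\zeta(\Lambda\mathbf f)=\zeta(f_j)$ for almost all $j$.*

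*Proof.* A family $\mathbf f$ induces a polymorphism $\mathbf f^*$ of the ultrapower $\mathbb A^*=\mathbb A^J/\mathcal U$. By Löwenheim–Skolem there is a countable $\mathbb N_0\preceq\mathbb A^*$ closed under $\mathbf f^*$. By categoricity there is an isomorphism $\sigma:\mathbb N_0\to\mathbb A$. Put
$$\Lambda\mathbf f=\sigma\,\mathbf f^*(\sigma^{-1}x_1,\dots,\sigma^{-1}x_k)\in\mathcal D.$$

The value $\zeta(\Lambda\mathbf f)$ does not depend on the choice of $(\mathbb N_0,\sigma)$. To see this, suppose $(\mathbb N_0,\sigma)$ and $(\mathbb N_1,\sigma')$ yield $g$ and $g'$. Any two admissible substructures lie in a third, so we may assume $\mathbb N_0\subseteq\mathbb N_1$. Then $e=\sigma'\sigma^{-1}$ is an endomorphism of $\mathbb A$ with $e\,g=g'(ex_1,\dots,ex_k)$. Hence $\zeta(g)=\zeta(g')$.

For (a), use one pair $(\mathbb N_0,\sigma)$ for the finitely many families in an instance of (1). Families that agree almost everywhere induce the same $\mathbf f^*$.

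For (b), the diagonal copy of $\mathbb A$ is closed under $\mathbf f^*$, and $\mathbf f^*$ restricts to $f$ on it.

For (c), take $n$ as in (5) for $\zeta$, and take $\mathbb N_0\supseteq\mathbb A$. The map $\sigma|A$ is elementary, so after composing with an automorphism we may assume that $\sigma$ fixes $A_n$ pointwise. The resulting operation restricts to $\sigma\mathbf f^*$ on $A_n^2$. Types of finite tuples are isolated, so by Łoś's theorem this restriction has the same type as $f_j|A_n^2$ for almost all $j$. Tuples of the same type lie in the same $G$-orbit, so (5) applies. ∎

**Proposition 5.2.** *Every continuous $\xi\in X$ is isolated.*

*Proof.* Let $T=\{f\in E:\xi(f)=1\}$, and let $J$ be the set of finite subsets of $T$. Take an ultrafilter on $J$ containing $\{j:f\in j\}$ for each $f\in T$. Let $m_j$ be the $\wedge$-product of the members of $j$, in any order, and put $z=\Lambda((m_j)_j)$. Each $m_j$ lies in $T$, so $\xi\in\langle z\rangle$ by Lemma 5.1(c).

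Fix $f\in T$. For almost all $j$ we can write $m_j=a_j\wedge f\wedge b_j$ with $a_j,b_j\in E$. Choose $a_j,b_j$ arbitrarily for the other $j$. By Lemma 5.1(a,b),
$$\langle z\rangle=\langle\Lambda\mathbf a\rangle\cap\langle f\rangle\cap\langle\Lambda\mathbf b\rangle\subseteq\langle f\rangle.$$
So $\langle z\rangle$ lies in every clopen neighbourhood of $\xi$. Hence $\langle z\rangle=\{\xi\}$. ∎

**Proposition 5.3.** *If $X$ is infinite, then $|X|=2^{2^{\aleph_0}}$.*

*Proof.* An infinite Stone space has pairwise disjoint non-empty clopen subsets $\langle a_0\rangle,\langle a_1\rangle,\dots$. Choose $\zeta_n\in\langle a_n\rangle$. Given $T\subseteq\omega$, define maps $\Theta_n:E\to E$ by
$$\Theta_n(t)=\begin{cases}a_n(x,t)&\text{if }n\in T,\\ a_n(y,t)&\text{if }n\notin T.\end{cases}$$
Put $m_j=\Theta_0\cdots\Theta_j(x)$ and $z_T=\Lambda((m_j)_j)$, using a non-principal ultrafilter on $\omega$.

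For $j\ge n$, the operation $m_j$ has the form $\Theta_0\cdots\Theta_n(t_j)$. We have $\zeta_n(a_l)=2$ for $l<n$, and $\zeta_n(a_n)=1$. So Lemma 5.1(a,b) shows that $\zeta_n(z_T)=1$ exactly when $n\in T$.

Thus, for an ultrafilter $\mathcal W$ on $\omega$, the point $\lim_{\mathcal W}\zeta_n$ lies in $\langle z_T\rangle$ exactly when $T\in\mathcal W$. Distinct ultrafilters therefore give distinct points, and there are $2^{2^{\aleph_0}}$ ultrafilters on $\omega$. The upper bound follows from $|E|\le2^{\aleph_0}$. ∎

## 6. Proofs of Theorems B and D

For $g\in E$ define $\hat g:A^2\to A^2$ by $\hat g(a,b)=(g(a,b),g(b,a))$. Put $f*g=f\circ\hat g$. Then $\widehat{f*g}=\hat f\circ\hat g$, so $(E,*)$ is a monoid with unit $x$. Its multiplication is continuous.

Given $\xi\in X$, let $\varepsilon(f)=1$ if $\xi(f)=1$, and $\varepsilon(f)=-1$ if $\xi(f)=2$. By (1),
$$\varepsilon(f*g)=\varepsilon(f)\varepsilon(g).$$

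The monoid $E$ acts on $Y$ from the right by $q(f)*g=q(f*g)$. For fixed $g$ this map is well defined and continuous on $Y$, because $\hat g$ maps each $A_n^2$ into some $A_m^2$. We also write $\varepsilon$ for the induced function on $Y$. It satisfies $\varepsilon(p*g)=\varepsilon(p)\varepsilon(g)$.

Call $h:2^\omega\to\{\pm1\}$ a *parity function* if changing any single coordinate changes its value.

For a parity function $h$, the set $h^{-1}(1)$ does not have the Baire property. Otherwise one of the two fibres of $h$ would be comeagre in some basic cylinder. Flipping a coordinate not fixed by the cylinder is a homeomorphism of the cylinder that exchanges the fibres. So both fibres would be comeagre in it, which is impossible.

**Proposition 6.1** (ZF+DC). *If $\xi\in X$ is discontinuous, there is a continuous $\gamma:2^\omega\to Y$ such that $\varepsilon\circ\gamma$ is a parity function.*

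*Proof.* There is a minimal non-empty closed $E$-invariant set $I\subseteq Y$. To obtain it without Zorn's lemma, start from $Y$ and run through a countable basis. At each step, pass to the largest closed invariant subset that avoids the current basic open set, provided it is non-empty. The intersection of the resulting sets is non-empty by compactness, and it is minimal.

For each $z\in I$, the set $z*E$ is dense in $I$. Fix $p\in I$.

*Claim: for every open $O\ni p$ there is $g\in E$ with $p*g\in O$ and $\varepsilon(g)=-1$.*

Suppose this fails for $O$, and let $b\in E$. By density there is $c\in E$ with $p*b*c\in O$. For all $b'$ in some neighbourhood of $b$ in $E$, we also have $p*b'*c\in O$. For these $b'$ we get $\varepsilon(b')\varepsilon(c)=1$. So $\varepsilon$ is locally constant on $E$, and $\xi$ is continuous. This contradiction proves the claim.

We choose $g_0,g_1,\ldots\in E$ recursively. For $u\in2^\omega$ write
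$$w_n(u)=g_{n-1}^{u_{n-1}}*\cdots*g_0^{u_0},$$
where $g^1=g$ and $g^0=x$. For fixed $n$ there are finitely many such products. By the claim we can choose $g_n$ with $\varepsilon(g_n)=-1$ and
$$\delta\big(p*g_n*w_n(u),\ p*w_n(u)\big)<2^{-n}\quad\text{for all }u.$$
The locally constant maps $u\mapsto p*w_n(u)$ then converge uniformly to a continuous map $\gamma$.

Let $u^{(n)}$ be $u$ with its first $n$ entries replaced by $0$. For $m\ge n$ we have $w_m(u)=w_m(u^{(n)})*w_n(u)$. Letting $m\to\infty$ gives $\gamma(u)=\gamma(u^{(n)})*w_n(u)$. Hence
$$\varepsilon(\gamma(u))=\varepsilon(\gamma(u^{(n)}))\,(-1)^{u_0+\dots+u_{n-1}}$$
for every $n$. So $\varepsilon\circ\gamma$ is a parity function. ∎

**Proof of Theorem D.** If all sets of reals have the Baire property, there are no parity functions. Apply Proposition 6.1. ∎

**Proof of Theorem B.** Put $T=\{g\in E:\xi(g)=1\}$, a subset of the Polish space $E$.

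We first show that $\xi$ is continuous if $T$ is analytic. If $\xi$ were discontinuous, take $\gamma$ from Proposition 6.1. The fibre $(\varepsilon\circ\gamma)^{-1}(1)=\gamma^{-1}(q(T))$ would be analytic. Analytic sets have the Baire property [13], a contradiction.

This proves 3⇒1. The implication 1⇒3 is trivial, and 1⇒2 is Proposition 5.2.

For 2⇒1, let $\langle f\rangle=\{\xi\}$. Then $g\in T$ if and only if no $\zeta\in X$ has $\zeta(f)=1$ and $\zeta(g)=2$. By compactness of a product of finite sets, this holds if and only if finitely many instances of (1) already exclude these two values. Equivalently, there is a finite system $\Sigma$ of identities in symbols $F_0,\dots,F_m$ such that:

* $\Sigma$ has no solution in projections with $F_0=x$ and $F_1=y$;
* $\Sigma$ has a solution in $\mathcal D$ with $F_0=f$ and $F_1=g$.

There are countably many systems $\Sigma$. For each of them, the set of $g$ satisfying the second condition is a projection of a closed subset of a Polish space. So $T$ is analytic, and $\xi$ is continuous.

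Finally, if $X$ is finite, all its points are isolated and hence continuous. If $X$ is infinite, it has a non-isolated point by compactness, and Proposition 5.3 gives its cardinality. ∎

## 7. Proof of Theorem C

By Theorem B, it suffices in each case to show that $X$ is countable. We apply Lemma 5.1 with a non-principal ultrafilter on $\omega$.

### Case 1: ω-stable structures

We use two known theorems.

* Every countable ω-categorical structure is homomorphically equivalent to a model-complete core that is finite or ω-categorical. In such a core, every formula is equivalent to an existential positive one [2].
* In the automorphism group of a countable ω-stable ω-categorical structure, every subgroup of countable index is open [10].

Let $\mathbb A'$ be the direct square $\mathbb A^2$, expanded by the graph of $(a,b)\mapsto(b,a)$. Its endomorphisms are exactly the maps $\hat g$ with $g\in E$. We thus identify $(E,*)$ with $\operatorname{End}(\mathbb A')$ as a topological monoid.

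The structure $\mathbb A'$ is interpretable in $\mathbb A$, so it is ω-categorical and ω-stable. Let $\mathbb B$ be its model-complete core, with homomorphisms $i:\mathbb B\to\mathbb A'$ and $r:\mathbb A'\to\mathbb B$.

The map $ri$ is elementary, so $i$ preserves and reflects existential positive formulas. Given a complete type over $B$, take its existential positive formulas and its negated existential positive formulas, and apply $i$ to their parameters. The resulting set is finitely satisfiable in $\mathbb A'$, and distinct types give contradictory sets. So there are only countably many types over $B$. Since $\mathbb B$ is the only countable model of its theory, it is ω-stable.

It follows that every subgroup of index $2$ in $\operatorname{Aut}(\mathbb B)$ is open. An oligomorphic group has only countably many open subgroups, because the stabiliser of a finite tuple has finitely many double cosets. So $\operatorname{Hom}(\operatorname{Aut}(\mathbb B),\{\pm1\})$ is countable.

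Now let $\xi\in X$, with sign homomorphism $\varepsilon:\operatorname{End}(\mathbb A')\to\{\pm1\}$. For $e\in\operatorname{End}(\mathbb B)$ put
$$\chi(e)=\varepsilon(ier)\,\varepsilon(ir).$$

We show that $\chi$ is multiplicative. Choose $\alpha_n\in\operatorname{Aut}(\mathbb B)$ with $\alpha_nri\to\mathrm{id}$, and put $t=\Lambda((ie\alpha_nr)_n)$. For every $e'\in\operatorname{End}(\mathbb B)$ we have $(ie\alpha_nr)(ie'r)\to iee'r$ pointwise. Lemma 5.1(a,b) gives
$$\varepsilon(iee'r)=\varepsilon(t)\,\varepsilon(ie'r).$$
Taking $e'=\mathrm{id}$ shows that $\varepsilon(t)=\chi(e)$. Hence $\chi(ee')=\chi(e)\chi(e')$.

Next, $\chi$ is determined by its restriction to $\operatorname{Aut}(\mathbb B)$. Every $e\in\operatorname{End}(\mathbb B)$ is an elementary embedding. It induces an automorphism of the direct limit of $\mathbb B\xrightarrow{e}\mathbb B\xrightarrow{e}\cdots$, and this limit is isomorphic to $\mathbb B$. So $ue=\beta u$ for some $u\in\operatorname{End}(\mathbb B)$ and $\beta\in\operatorname{Aut}(\mathbb B)$. This gives $\chi(e)=\chi(\beta)$.

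Finally, $\varepsilon(h)=\chi(rhi)\,\varepsilon(ir)$ for all $h\in\operatorname{End}(\mathbb A')$. So $\xi$ is determined by the sign $\varepsilon(ir)$ together with a member of $\operatorname{Hom}(\operatorname{Aut}(\mathbb B),\{\pm1\})$. Hence $X$ is countable.

### Case 2: finite language and Ramsey expansions

Let $G_0\le G$ be the automorphism group of the homogeneous structure in a finite language, and let $k\ge2$ bound the arities of that language. Let $H\le G$ be the automorphism group of the Ramsey structure. The group $H$ is oligomorphic, and by [14] every continuous action of $H$ on a non-empty compact Hausdorff space has a fixed point. We use the standard canonisation argument.

Let $O$ be the finite set of $G_0$-orbits on $A^k$. Each $f\in E$ defines a map $\kappa_f:(A^2)^k\to O$, sending a tuple to the orbit of its image under $f$. By homogeneity, $\kappa_f=\kappa_g$ implies $f\sim g$.

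The group $H$ acts continuously on the compact space $O^{(A^2)^k}$. It has only finitely many fixed points there, since it is oligomorphic.

Given $f\in E$, the orbit closure of $\kappa_f$ contains a fixed point $\kappa$. So there are $\beta_n\in H$ with $\kappa_{f(\beta_nx,\beta_ny)}\to\kappa$. By Lemma 2.1, after passing to a subsequence there are $\alpha_n\in G_0$ such that $\alpha_nf(\beta_nx,\beta_ny)$ converges to some $g\in E$. Then $\kappa_g=\kappa$. Since $(\alpha_n)$ and $(\beta_n)$ are unary members of $\mathcal D^\omega$, Lemma 5.1(a,b) gives $\langle g\rangle=\langle f\rangle$.

By Lemma 2.2, the set $\langle g\rangle$ depends only on $\kappa$. So $X$ has finitely many clopen subsets and is finite. ∎

**Scope.** By Theorem C, the structure of Theorem A is not a reduct of a homogeneous structure in a finite relational language. It therefore does not contradict the Bodirsky–Pinsker dichotomy conjecture. We do not know whether the Ramsey hypothesis can be removed from case 2 of Theorem C.
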